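\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $W^{2,\delta}$ type estimates]{A short proof of $W^{2,\delta}$ type estimates for degenerate fully nonlinear elliptic equations with $L^n$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $W^{1,\delta}$ estimate of Byun, Kim and Oh for $|Du|^\gamma Du$, where $u$ satisfies degenerate Pucci inequalities with $L^n$ data. The area formula is applied once, to the whole set where $u$ is touched from below by $C^{1,\alpha}$ cones of a given opening. The result is a linear differential inequality in the opening, and integrating it gives the required decay in measure. No barrier, covering lemma, maximal function or convex envelope is used, and the estimate is obtained in the whole ball.
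\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns second order estimates for viscosity solutions of
\begin{align}\label{PDE}
|Du|^{\gamma}\mathcal{P}^{-}_{\lambda,\Lambda}(D^2u)\le f(x)\le |Du|^{\gamma}\mathcal{P}^{+}_{\lambda,\Lambda}(D^2u)\quad\text{in } B_1\subset\R^n.
\end{align}
Here $n\ge2$, $\gamma\ge0$, $0<\lambda\le\Lambda$, and $\mathcal P^\pm_{\lambda,\Lambda}$ denote Pucci's operators. The model cases are $|Du|^\gamma F(D^2u)=f$, with $F$ uniformly elliptic and $F(0)=0$, and $\Delta_pu=f$ with $p=\gamma+2$. Gradient estimates for the first equation can be found in \cite{IS13,HKL}, and Sobolev regularity of $|Du|^{p-2}Du$ for the second in \cite{Lou}.

When $\gamma=0$, the $W^{2,\delta}$ estimate goes back to Lin \cite{Lin}; see Caffarelli and Cabr\'e \cite{CC} for viscosity solutions. D.~Li and Z.~Li \cite{LL} treated the singular range $-1<\gamma\le0$. The degenerate range was settled by Byun, Kim and Oh \cite{BKO}, who replaced the sliding paraboloids of Cabr\'e \cite{Cabre} and Savin \cite{Savin} by $C^{1,\alpha}$ cones, $\alpha=\frac1{1+\gamma}$. Their proof rests on a local density lemma, established with barriers in three separate cases, and on a covering argument involving the maximal function of $|f|^n$.

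For $\gamma=0$ and $f=0$, Mooney \cite{Mooney} found a proof without localization or covering. He lifts paraboloids tangent to an envelope of $u$, shows with a test function that they produce new contact points, and bounds the measure of their vertices from below by convex analysis. J.~Kim and Lee \cite{JKL} extended this to nonuniformly elliptic equations with a right-hand side. Nascimento and Teixeira \cite{NT} refined it to obtain the sharp exponent in the plane. These arguments use that the difference of two paraboloids of different openings is a paraboloid. The corresponding statement for cones is false.

We prove the following theorem. Restricting \eqref{est} to $B_{1/2}$ gives the main result of \cite{BKO}. Since $\delta<1$, derivatives are taken almost everywhere; see Definition \ref{defW} and Remark \ref{meaning}.

\begin{thm}\label{main}
There are $\delta\in(0,1)$ and $C>0$, depending only on $n,\lambda,\Lambda,\gamma$, with the following property. If $f\in C\cap L^n(B_1)$ and $u\in C(\overline B_1)$ is a viscosity solution of \eqref{PDE}, then $u$ is differentiable almost everywhere, the field $\xi:=|Du|^\gamma Du$ belongs to $W^{1,\delta}(B_1)$, and
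\begin{align}\label{est}
\norm{|Du|^\gamma Du}_{W^{1,\delta}(B_1)}\le C\left(\norm{u}_{L^\infty(B_1)}^{1+\gamma}+\norm{f}_{L^n(B_1)}\right).
\end{align}
Moreover, there is $g\ge0$, with $\norm{g}_{L^\delta(B_1)}$ bounded by the right-hand side of \eqref{est}, such that
\begin{align}\label{haj}
|\xi(x)-\xi(x')|\le\big(g(x)+g(x')\big)|x-x'|\quad\text{for all $x,x'\in B_1$ outside a null set.}
\end{align}
\end{thm}

The idea is as follows. Let $\Theta(x)$ be the least $t\ge1$ for which a cone of opening $t^\alpha$ touches $u$ from below at $x$. The map $\Phi(x)=x+\xi(x)/t$ sends a touching point to the vertex of its cone, and the image of $\{\Theta\le t\}$ covers $B_1$ except for a thin boundary layer. The equation bounds the Jacobian of $\Phi$ by $1+C(\Theta+|f|^n)/t$. Because the leading term is exactly $1$, subtracting $|\{\Theta\le t\}|$ from both sides of the area formula leaves the measure of the \emph{non-contact} set on the left:
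\begin{align}\label{idea}
|\{\Theta>t\}|\le\frac{C_0}{t}\int_{\{\Theta\le t\}}\Theta\,dx+C_0\,t^{-\frac1{2+\gamma}}.
\end{align}
This is a linear differential inequality for $\int\min\{\Theta,t\}\,dx$, and it forces power decay of $|\{\Theta>t\}|$ however large $C_0$ is. Thus we never have to produce new contact points, either locally as in \cite{BKO} or globally as in \cite{Mooney,JKL,NT}. Even for $\gamma=0$, this removes the envelope and the two geometric lemmas from Mooney's proof.

Several ingredients come from earlier work. The cones, the map $\Phi$ and the factorization of its differential are from \cite{BKO}. Working with global contact sets up to a boundary layer is an idea of \cite{Mooney}, and the reduction to semiconcave functions follows \cite{Savin,Mooney}. Estimating the Hessian by the least opening at each point, and letting the opening vary continuously, both appear in \cite{NT}, where they are applied to Mooney's new contact points. What we add is the direct derivation of \eqref{idea}, and a midpoint argument showing that $\xi$ is Lipschitz where cones touch $u$ from both sides. No result of these papers is used in the proof, which relies only on the theorems of Rademacher and Alexandrov and on the area formula.

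The pointwise $C^{1,\alpha}$ estimate of \cite{BKO} follows as well.

\begin{cor}\label{holder}
For $u$ as in Theorem \ref{main} and $\alpha=\frac1{1+\gamma}$, the function
$$x\longmapsto\sup_{z\in B_1\setminus\{x\}}\frac{|u(z)-u(x)-Du(x)\cdot(z-x)|}{|z-x|^{1+\alpha}}$$
belongs to $L^\delta(B_1)$.
\end{cor}

Section \ref{sec2} contains definitions and two elementary facts about cones. In Section \ref{sec3} we deduce Theorem \ref{main} from a decay estimate for the non-contact set, Theorem \ref{tangent}. That estimate is proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $B_r$ for the open ball of radius $r$ centered at the origin. The letter $C$ denotes constants depending only on $n,\lambda,\Lambda,\gamma$, which we call universal. For a symmetric matrix $M$ with eigenvalues $e_i$,
$$\mathcal P^-(M)=\mathcal P^-_{\lambda,\Lambda}(M):=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,\qquad \mathcal P^+_{\lambda,\Lambda}(M):=-\mathcal P^-(-M).$$
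Recall that $\mathcal P^-(M+N)\ge\mathcal P^-(M)+\mathcal P^-(N)$. A continuous function $v$ satisfies
\begin{align}\label{super}
|Dv|^\gamma\mathcal P^-(D^2v)\le f\quad\text{in }B_1
\end{align}
in the viscosity sense if $|D\psi(x)|^\gamma\mathcal P^-(D^2\psi(x))\le f(x)$ whenever $\psi$ is $C^2$ near $x\in B_1$ and $v-\psi$ has a local minimum at $x$. The inequalities \eqref{PDE} mean that \eqref{super} holds for both pairs $(u,f)$ and $(-u,-f)$.

\begin{defn}\label{defW}
A measurable map $\xi$ has approximate derivative $D\xi(x)$ at $x$ if
$$\xi(z)=\xi(x)+D\xi(x)(z-x)+o(|z-x|)$$
as $z\to x$ within a set of density one at $x$. For $0<\delta<1$, we write $\xi\in W^{1,\delta}(\Omega)$ if $D\xi$ exists almost everywhere in $\Omega$ and
$$\norm{\xi}_{W^{1,\delta}(\Omega)}:=\norm{\xi}_{L^\delta(\Omega)}+\norm{D\xi}_{L^\delta(\Omega)}<\infty.$$
\end{defn}

We use two classical results.
\begin{enumerate}
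\item[(A)] \emph{Rademacher's theorem and the area formula} \cite[Chapter 3]{EG}. Let $E\subset\R^n$ be measurable and let $\Phi:E\to\R^n$ be Lipschitz with constant $\ell$. Then the approximate derivative $D\Phi$ exists a.e.\ in $E$, its operator norm is at most $\ell$, and $|\Phi(E)|\le\int_E|\det D\Phi|\,dx$.
\item[(B)] \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Villani}. Let $v$ be semiconcave in $B_1$, that is, $v-\frac K2|x|^2$ is concave for some $K$. Then at a.e.\ $x$ the function $v$ has a second order Taylor expansion with a symmetric Hessian $D^2v(x)$, and $Dv(z)=Dv(x)+D^2v(x)(z-x)+o(|z-x|)$ as $z\to x$ through points of differentiability.
\end{enumerate}
If $v$ in (B) satisfies \eqref{super} in the viscosity sense, then \eqref{super} holds pointwise at each such $x$. To see this, test with the Taylor polynomial minus $\eta|z-x|^2$ and let $\eta\downarrow0$.

From now on we put
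$$\alpha:=\frac1{1+\gamma},\qquad\beta:=\frac{\alpha}{1+\alpha}=\frac1{2+\gamma},\qquad L(z):=\frac{|z|^{1+\alpha}}{1+\alpha},\qquad V(p):=|p|^\gamma p.$$
The function $L$ is convex and $C^1$, the maps $DL$ and $V$ are inverse to each other, and
\begin{align}\label{hessL}
\alpha|z|^{\alpha-1}I\le D^2L(z)\le|z|^{\alpha-1}I\quad\text{for }z\ne0.
\end{align}

\begin{lem}\label{second}
For $a\in\R^n$ and $w\neq0$, the second difference $S_a(w):=L(a+w)+L(a-w)-2L(a)$ satisfies
$$\alpha\,(|a|+|w|)^{\alpha-1}|w|^2\le S_a(w)\le18\,(|a|+|w|)^{\alpha-1}|w|^2.$$
\end{lem}

\begin{proof}
The singularity in \eqref{hessL} is integrable along lines, so
$$S_a(w)=\int_{-1}^1(1-|s|)\,D^2L(a+sw)w\cdot w\,ds.$$
The lower bound follows from \eqref{hessL} and $|a+sw|\le|a|+|w|$. If $|a|\ge2|w|$, the upper bound follows in the same way from $|a+sw|\ge\frac13(|a|+|w|)$. If $|a|<2|w|$, it follows from $S_a(w)\le2(|a|+|w|)^{1+\alpha}$ and $(|a|+|w|)^2\le9|w|^2$.
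\end{proof}

A \emph{concave cone} of opening $t^\alpha$ and vertex $y$ is a function $P(z)=c-t^\alpha L(z-y)$. The opening is written as $t^\alpha$ so that
\begin{align}\label{linear}
V(DP(z))=t(y-z)\quad\text{for all }z\in\R^n.
\end{align}

\begin{defn}
Let $v\in C(\overline B_1)$ and $t>0$. The contact set $T_t^-(v)$ consists of the points $x\in B_1$ for which there is a vertex $y\in\overline B_1$ with
$$v(x)+t^\alpha L(x-y)\le v(z)+t^\alpha L(z-y)\quad\text{for all }z\in\overline B_1.$$
We also set $T_t^+(v):=T_t^-(-v)$, $T_t(v):=T_t^-(v)\cap T_t^+(v)$, and
$$\Theta_v(x):=\inf\{t\ge1:x\in T_t^-(v)\}\in[1,\infty].$$
\end{defn}

Since the vertices range over a compact set, contact is preserved under limits:
\begin{align}\label{closed}
x_j\in T^-_{t_j}(v_j),\quad x_j\to x\in B_1,\quad t_j\to t>0,\quad v_j\to v\text{ uniformly}\quad\Longrightarrow\quad x\in T_t^-(v).
\end{align}
In particular, the contact sets are relatively closed in $B_1$.

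\begin{lem}\label{nested}
If $0<s<t$, then $T_s^-(v)\subset T_t^-(v)$. Moreover, $T_t^-(v)=\{\Theta_v\le t\}$ for $t\ge1$.
\end{lem}

\begin{proof}
Let a concave cone $P$ of opening $s^\alpha$ and vertex $y\in\overline B_1$ touch $v$ from below at $x$. Let $\tilde P$ be the concave cone of opening $t^\alpha$ and vertex $\tilde y=x+\frac st(y-x)\in\overline B_1$ with $\tilde P(x)=P(x)$. The difference $P-\tilde P$ tends to $+\infty$ at infinity, so it has a minimum point $z\in\R^n$. By \eqref{linear}, $s(y-z)=t(\tilde y-z)$, which means $z=x$. Hence $\tilde P\le P\le v$ in $\overline B_1$, and $x\in T_t^-(v)$. The second assertion follows from the first and \eqref{closed}.
\end{proof}

Finally, it is enough to prove Theorem \ref{main} and Corollary \ref{holder} when
\begin{align}\label{norm}
\osc_{\overline B_1}u\le1,\qquad\norm{f}_{L^n(B_1)}\le1,
\end{align}
with a universal constant on the right of \eqref{est}. Indeed, let $b=\norm{u}_{L^\infty(B_1)}^{1+\gamma}+\norm{f}_{L^n(B_1)}$, which we may assume positive. The functions $u/(2b^\alpha)$ and $f/(2^{1+\gamma}b)$ satisfy \eqref{PDE} and \eqref{norm}, and this change divides $\xi$ by $2^{1+\gamma}b$.

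\section{Tangent $C^{1,\alpha}$ cones and the derivative of $|Du|^\gamma Du$}\label{sec3}

The equation enters the proof of Theorem \ref{main} only through the following estimate.

\begin{thm}\label{tangent}
Suppose that $u\in C(\overline B_1)$ and $f\in C(B_1)$ satisfy \eqref{norm}, and that $u$ satisfies \eqref{super} in the viscosity sense. Then
$$|B_1\setminus T_t^-(u)|\le Ct^{-\sigma}\quad\text{for all }t\ge1,$$
where $\sigma\in(0,1)$ and $C$ are universal.
\end{thm}

To pass from contact sets to derivatives we use the next lemma. For $\gamma=0$ it is the familiar fact that the gradient is Lipschitz on the set where paraboloids touch from both sides.

\begin{lem}\label{lip}
Let $v\in C(\overline B_1)$ and $t>0$. At each $x\in T_t(v)$ the function $v$ is differentiable and $|V(Dv(x))|\le t$. Moreover,
$$|V(Dv(x_1))-V(Dv(x_2))|\le\frac{18}{\alpha}\,t\,|x_1-x_2|\quad\text{for all }x_1,x_2\in T_t(v).$$
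\end{lem}

\begin{proof}
Dividing $v$ by $t^\alpha$, we may assume $t=1$. At $x\in T_1(v)$, two $C^1$ functions touch $v$ from opposite sides, so $v$ is differentiable there. By \eqref{linear}, the lower cone has vertex $x+V(Dv(x))$ and the upper cone has vertex $x-V(Dv(x))$. Both lie in $\overline B_1$, so $|V(Dv(x))|\le1$.

Now let $x_1\neq x_2$ be in $T_1(v)$, and put
$$\xi_i=V(Dv(x_i)),\qquad a=\frac{\xi_1+\xi_2}2,\qquad d=\frac{\xi_1-\xi_2}2,\qquad h=\frac{x_1-x_2}2.$$
The lower cone at $x_1$ and the upper cone at $x_2$ give, for all $z\in\overline B_1$,
$$v(x_1)+L(\xi_1)-L(z-x_1-\xi_1)\le v(z)\le v(x_2)-L(\xi_2)+L(z-x_2+\xi_2).$$
Take for $z$ the midpoint of the vertices $x_1+\xi_1$ and $x_2-\xi_2$, which lies in $\overline B_1$. Then
$$v(x_1)-v(x_2)+L(\xi_1)+L(\xi_2)\le2L(a+h).$$
Adding the same inequality with the indices exchanged, we find
$$L(a+d)+L(a-d)\le L(a+h)+L(a-h),$$
that is, $S_a(d)\le S_a(h)$. The function $\omega(r)=r(|a|+r)^{\alpha-1}$ is positive and increasing for $r>0$. So if $|d|>|h|$, Lemma \ref{second} gives
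$$\alpha\,\omega(|d|)\,|d|\le S_a(d)\le S_a(h)\le18\,\omega(|h|)\,|h|\le18\,\omega(|d|)\,|h|.$$
Thus $|d|\le\frac{18}\alpha|h|$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{tangent}]
Assume \eqref{norm} and let $\Theta^*=\max\{\Theta_u,\Theta_{-u}\}$, so that $\{\Theta^*\le t\}=T_t(u)$ for $t\ge1$. Theorem \ref{tangent}, applied to $u$ and $-u$, gives $|\{\Theta^*>t\}|\le Ct^{-\sigma}$. With $\delta=\sigma/2$,
\begin{align}\label{Ldelta}
\int_{B_1}(\Theta^*)^\delta\,dx=|B_1|+\delta\int_1^\infty t^{\delta-1}|\{\Theta^*>t\}|\,dt\le C.
\end{align}
In particular, $\Theta^*$ is finite almost everywhere. Wherever it is finite, Lemma \ref{lip} shows that $u$ is differentiable and $|\xi|\le\Theta^*$. The same lemma with $t=\max\{\Theta^*(x),\Theta^*(x')\}$ gives \eqref{haj} with $g=\frac{18}\alpha\Theta^*$. By Lemma \ref{lip} and (A), for each integer $k\ge1$ the derivative $D\xi$ exists and satisfies $|D\xi|\le Ck$ a.e.\ in $T_k(u)$. Taking $k=\lceil\Theta^*(x)\rceil\le2\Theta^*(x)$, we obtain
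$$|\xi|+|D\xi|\le C\Theta^*\quad\text{a.e.\ in }B_1.$$
Now \eqref{est} follows from \eqref{Ldelta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
By convexity and Lemma \ref{second},
$$0\le L(a+w)-L(a)-DL(a)\cdot w\le S_a(w)\le18|w|^{1+\alpha}.$$
Hence the two cones of opening $\Theta^*(x)^\alpha$ touching $u$ at $x$ differ from their common tangent plane by at most $18\,\Theta^*(x)^\alpha|z-x|^{1+\alpha}$. Since $(\Theta^*)^\alpha\le\Theta^*$, the claim follows from \eqref{Ldelta}.
\end{proof}

\begin{rem}\label{meaning}
The space $W^{1,\delta}$ with $\delta<1$ is not defined explicitly in \cite{BKO}. It cannot be understood through distributional derivatives, even for $\gamma=0$ and $f=0$. Indeed, Le, Sun and Tran \cite[Theorem 1.2]{LST} construct in dimension three a uniform limit of smooth solutions of \eqref{PDE}, hence a viscosity solution, which is not locally of bounded variation. The other usual readings all follow from the proof above. Assume \eqref{norm}.
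\begin{enumerate}
\item \emph{Difference quotients.} Inequality \eqref{haj} says that $\xi$ lies in the space $M^{1,\delta}(B_1)$ defined by the pointwise inequality of Haj\l asz \cite{Hajlasz}. It gives $\norm{\xi(\cdot+h)-\xi}_{L^\delta(B_{1/2})}\le C|h|$ for $|h|<1/2$.
\item \emph{Approximation by smooth maps.} Extend $\xi|_{T_k(u)}$ to a Lipschitz map $\xi_k$ on $\R^n$ with $|\xi_k|+|D\xi_k|\le Ck$. Then
$$\norm{\xi-\xi_k}_{W^{1,\delta}(B_1)}^\delta\le C\int_{\{\Theta^*>k\}}(\Theta^*)^\delta\,dx\longrightarrow0.$$
Mollifying $\xi_k$ shows that $\xi$ is a limit of smooth maps in this quasinorm.
\item \emph{Weighted Hessian.} Almost everywhere in $\{Du\ne0\}$, the map $Du=DL(\xi)$ has an approximate derivative $D^2u$, and $D\xi=DV(Du)D^2u$. Hence $|Du|^\gamma|D^2u|\le|D\xi|$ there. Almost everywhere in $\{Du=0\}$ we have $D\xi=0$.
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{tangent}}\label{sec4}

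We first prove \eqref{idea} for semiconcave supersolutions, with a constant that does not depend on the semiconcavity. We then integrate it, and finally remove the semiconcavity by approximation.

\begin{lem}\label{key}
Let $v\in C(\overline B_1)$ be semiconcave and satisfy \eqref{super} in the viscosity sense, where $f\in C(B_1)$, $\norm{f}_{L^n(B_1)}\le1$ and $\osc_{\overline B_1}v\le1$. Then there is a universal $C_0$ such that
\begin{align}\label{keyineq}
|B_1\setminus T_t^-(v)|\le\frac{C_0}t\int_{T_t^-(v)}\Theta_v\,dx+C_0\,t^{-\beta}\quad\text{for all }t\ge1.
\end{align}
\end{lem}

\begin{proof}
Fix $t\ge1$, write $T=T_t^-(v)$, and set
$$\Phi(x):=x+\frac1tV(Dv(x))$$
wherever $v$ is differentiable.

\smallskip
\textbf{Step 1.} We check that $\Phi$ is defined on all of $T$ and that the area formula applies.

Let $x\in B_1$. By semiconcavity there is $p\in\R^n$ with
$$v(z)\le v(x)+p\cdot(z-x)+\tfrac K2|z-x|^2\quad\text{in }\overline B_1.$$
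For large $k$, the point $y=x-V(p)/k$ lies in $B_1$ and $\alpha k^\alpha/2\ge K$. The $C^1$ function $k^\alpha L(\cdot-y)$ has gradient $p$ at $x$, and by \eqref{hessL} its Hessian is at least $KI$ in $B_1\setminus\{y\}$. After adding a constant, it therefore touches $v$ from above at $x$. So $x\in T_k^+(v)$ for all large $k$.

By Lemma \ref{nested}, $T$ is then the increasing union of the sets $T\cap T_k(v)$, $k\in\mathbb N$. On each of them $\Phi$ is defined and Lipschitz, by Lemma \ref{lip}. Applying (A) and letting $k\to\infty$, we get
\begin{align}\label{area}
|\Phi(T)|\le\int_T|\det D\Phi|\,dx.
\end{align}

\textbf{Step 2.} We show that
\begin{align}\label{image}
|\Phi(T)|\ge(1-2nt^{-\beta})|B_1|.
\end{align}
We may assume $\rho:=2t^{-\beta}<1$. Given $y\in B_{1-\rho}$, let $x$ minimize $v+t^\alpha L(\cdot-y)$ over $\overline B_1$. Then $t^\alpha L(x-y)\le v(y)-v(x)\le1$, so $|x-y|\le\rho$ and $x\in B_1$. Hence $x\in T$, and $\Phi(x)=y$ by \eqref{linear}. Thus $B_{1-\rho}\subset\Phi(T)$, and \eqref{image} follows from $(1-\rho)^n\ge1-n\rho$.

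\smallskip
\textbf{Step 3.} We show that
\begin{align}\label{jac}
|\det D\Phi|\le1+\frac Ct\big(\Theta_v+|f|^n\big)\quad\text{a.e.\ in }T.
\end{align}
On $T\cap\{Dv=0\}$ the map $\Phi$ is the identity, so $D\Phi=I$ a.e.\ there. It remains to consider a point $x\in T$ as in (B) with $p:=Dv(x)\ne0$. The symmetric matrix
$$A:=DV(p)=|p|^\gamma\Big(I+\gamma\frac p{|p|}\otimes\frac p{|p|}\Big)\quad\text{satisfies}\quad|p|^\gamma I\le A\le(1+\gamma)|p|^\gamma I.$$
Let $s=\Theta_v(x)\in[1,t]$. By Lemma \ref{nested}, a concave cone $P$ of opening $s^\alpha$ touches $v$ from below at $x$. Since $DP(x)=p\ne0$, the cone is smooth near $x$, and
$$N:=D^2v(x)-D^2P(x)\ge0.$$
Differentiating \eqref{linear} for this cone gives $A\,D^2P(x)=-sI$. In particular, $|p|^\gamma D^2P(x)\ge-sI$, so the equation yields
$$f(x)\ge\mathcal P^-(|p|^\gamma N)+\mathcal P^-(|p|^\gamma D^2P(x))\ge\lambda|p|^\gamma\tr N-n\Lambda s.$$
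Consequently,
$$\tr(AN)\le(1+\gamma)|p|^\gamma\tr N\le C(s+|f(x)|).$$
By the chain rule,
$$D\Phi(x)=I+\frac1tA\,D^2v(x)=\Big(1-\frac st\Big)I+\frac1tAN.$$
The matrix $AN$ is similar to $A^{1/2}NA^{1/2}\ge0$, so its eigenvalues lie in $[0,\tr(AN)]$. Since $s\le t$, the eigenvalues of $D\Phi(x)$ lie in $[0,1+r]$, where $r=C(s+|f(x)|)/t$. Therefore
$$|\det D\Phi(x)|\le(1+r)^n\le1+2^n(r+r^n).$$
Because $1\le s\le t$, we have $(s/t)^n\le s/t$, $t^{-n}\le t^{-1}$ and $|f(x)|\le s+|f(x)|^n$. Hence $r+r^n\le C(s+|f(x)|^n)/t$, which proves \eqref{jac}.

\smallskip
Combining \eqref{area}, \eqref{image} and \eqref{jac} with $\norm{f}_{L^n(B_1)}\le1$, we obtain
$$(1-2nt^{-\beta})|B_1|\le|T|+\frac Ct\int_T\Theta_v\,dx+\frac Ct.$$
Subtracting $|T|$ and using $t^{-1}\le t^{-\beta}$ gives \eqref{keyineq}.
\end{proof}

\begin{cor}\label{decay}
For $v$ as in Lemma \ref{key}, we have $|B_1\setminus T_t^-(v)|\le Ct^{-\sigma}$ for all $t\ge1$, with universal $\sigma\in(0,1)$ and $C$.
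\end{cor}

\begin{proof}
Enlarge $C_0$ so that $\sigma:=1/(1+C_0)<\beta$. For $t\ge1$ let
$$m(t):=|B_1\setminus T_t^-(v)|=|\{\Theta_v>t\}|,\qquad G(t):=\int_{B_1}\min\{\Theta_v,t\}\,dx=|B_1|+\int_1^tm(s)\,ds.$$
Then $G$ is Lipschitz, $G'=m$ a.e., and $\int_{T_t^-(v)}\Theta_v\,dx=G(t)-tm(t)$. So \eqref{keyineq} reads
$$tm(t)\le C_0\big(G(t)-tm(t)\big)+C_0t^{1-\beta}.$$
As in the usual hole-filling argument, we move $C_0tm(t)$ to the left and divide by $1+C_0$. This gives $tG'\le(1-\sigma)G+t^{1-\beta}$, that is,
$$\big(t^{\sigma-1}G(t)\big)'\le t^{\sigma-\beta-1}\quad\text{for a.e.\ }t\ge1.$$
Integrating from $1$ to $t$, we conclude that
\[
m(t)\le\frac{G(t)}t\le\Big(|B_1|+\frac1{\beta-\sigma}\Big)t^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
For $0<\epsilon<1$ consider the inf-convolution
$$u_\epsilon(x):=\min_{z\in\overline B_1}\big\{u(z)+\epsilon^{-2}|x-z|^2\big\},\qquad x\in\overline B_1.$$
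It is semiconcave, and $\min u\le u_\epsilon\le u$. By \eqref{norm}, every minimizer $z$ satisfies $|z-x|\le\epsilon$, so $u_\epsilon\to u$ uniformly in $\overline B_1$. If $u_\epsilon-\psi$ has a local minimum at $x\in B_{1-\epsilon}$ and $z$ is a minimizer for $x$, then $u-\psi(\cdot+x-z)$ has a local minimum at $z\in B_1$. Hence, in the viscosity sense,
$$|Du_\epsilon|^\gamma\mathcal P^-(D^2u_\epsilon)\le f_\epsilon\quad\text{in }B_{1-\epsilon},\qquad f_\epsilon(x):=\max_{|z-x|\le\epsilon}f(z).$$
The functions $f_\epsilon$ are continuous and converge to $f$ locally uniformly in $B_1$.

Take $r_j\in(0,1)$ with $r_j\to1$, and choose $\epsilon_j<1-r_j$ so small that $\norm{f_{\epsilon_j}}_{L^n(B_{r_j})}\le1/r_j$. The functions $v_j(x):=u_{\epsilon_j}(r_jx)$ are semiconcave, have oscillation at most $1$, and converge to $u$ uniformly in $\overline B_1$. They satisfy \eqref{super} with right-hand side $r_j^{2+\gamma}f_{\epsilon_j}(r_jx)$, whose $L^n(B_1)$ norm is at most $r_j^\gamma\le1$. So Corollary \ref{decay} applies to each $v_j$.

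By \eqref{closed}, every point of $B_1\setminus T_t^-(u)$ lies outside $T_t^-(v_j)$ for all large $j$. Fatou's lemma now gives
\[
|B_1\setminus T_t^-(u)|\le\liminf_{j\to\infty}|B_1\setminus T_t^-(v_j)|\le Ct^{-\sigma}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKO} S.-S. Byun, H. Kim and J. Oh, \emph{Interior $W^{2,\delta}$ type estimates for degenerate fully nonlinear elliptic equations with $L^n$ data}, arXiv:2411.02846 (2024).

\bibitem{Cabre} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997), 623--665.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ., vol. 43, American Mathematical Society, Providence, RI, 1995.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, revised ed., CRC Press, Boca Raton, FL, 2015.

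\bibitem{Hajlasz} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{IS13} C. Imbert and L. Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. \textbf{233} (2013), 196--206.

\bibitem{HKL} H. Kim and S.-C. Lee, \emph{A priori estimates for solutions of degenerate fully nonlinear elliptic equations with $L^p$ data}, arXiv:2605.20650 (2026).

\bibitem{JKL} J. Kim and S.-C. Lee, \emph{Logarithmic Hessian estimates for non-uniformly elliptic equations in non-divergence form}, arXiv:2610.09494 (2026).

\bibitem{LST} N. Q. Le, Q. Sun and H. V. Tran, \emph{Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three}, arXiv:2608.13380 (2026).

\bibitem{LL} D. Li and Z. Li, \emph{Global $W^{2,\delta}$ estimates for singular fully nonlinear elliptic equations with $L^n$ right hand side terms}, arXiv:1709.04707 (2017).

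\bibitem{Lin} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. \textbf{96} (1986), 447--451.

\bibitem{Lou} H. Lou, \emph{On singular sets of local solutions to $p$-Laplace equations}, Chinese Ann. Math. Ser. B \textbf{29} (2008), 521--530.

\bibitem{Mooney} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, Comm. Partial Differential Equations \textbf{44} (2019), 681--690.

\bibitem{NT} T. M. Nascimento and E. V. Teixeira, \emph{Sharp Hessian integrability for fully nonlinear elliptic supersolutions in low dimensions}, arXiv:2609.06817 (2026).

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Villani} C. Villani, \emph{Optimal transport: old and new}, Grundlehren Math. Wiss., vol. 338, Springer, Berlin, 2009.

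\end{thebibliography}

\end{document}
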